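\documentclass[thm-restate]{lipics-v2021}
\usepackage[utf8]{inputenc}
\usepackage{algorithm}
\usepackage{amsmath}
\nolinenumbers
\title{An optimal exact algorithm for the $0/1/\infty$ weighted region problem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\newtheorem{problem}{Problem}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\e}{\varepsilon}
\newcommand{\len}[1]{\lVert #1 \rVert}
\newcommand{\free}{\mathcal{F}}
\newcommand{\rect}{\mathcal{R}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\key}{\mathrm{key}}

\begin{document}
\maketitle

\begin{abstract}
We study shortest paths in a plane of weight $1$ that contains $n$ non-overlapping regions of total complexity $N$, each of weight $0$ or $\infty$. For convex regions, Gudmundsson, Huang, van Renssen and Wong find a $(1+\e)$-approximate shortest path in $O(N+(n/\e^3)(\log(n/\e)+\log N))$ expected time. We show that for convex polygons an \emph{exact} shortest path can be found deterministically in $O(N+n\log n)$ time and $O(N)$ space. For arbitrary polygons the same algorithm takes $O(N\log N)$ time, improving the quadratic bound of Gewali, Meng, Mitchell and Ntafos from 1988. Both running times are optimal. For convex regions with curved boundaries we obtain a $(1+\e)$-approximation in $O(N+n\log n+n/\e)$ time.
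\end{abstract}

\section{Introduction}
In the Weighted Region Problem (WRP) every face of a planar subdivision charges its own price per unit of length, and one asks for a cheapest path from a point $s$ to a point $t$~\cite{MP91}. In the $0/1/\infty$ WRP there are three kinds of faces: \emph{0-regions}, in which travel is free, \emph{obstacles}, which cannot be entered, and the rest of the plane, in which a path costs its length~\cite{GMMN}.

For general weights the optimum cannot be expressed by radicals~\cite{DGMOS14}, and most work concerns approximation. The $0/1/\infty$ case has no such algebraic barrier. Nevertheless, its known exact algorithms take quadratic time, and near-linear time has been reached only by approximation. This paper closes that gap.

\subsection{Related work}
Let $n$ be the number of regions and $N$ their total complexity. Gewali et al.~\cite{GMMN} solve the polygonal problem exactly in $O(E+N\log N)$ time by searching a visibility-type graph, whose size $E$ can be $\Theta(N^2)$. Bose et al.~\cite{BDEM24} give an exact $O(n^2)$-time algorithm for disks. The closest result to ours is due to Gudmundsson, Huang, van Renssen and Wong~\cite{GHRW}. For convex regions they build a structure of size $O(N+n/\e^3)$ in $O(N+(n/\e^3)(\log(n/\e)+\log N))$ expected time. It returns a $(1+\e)$-approximate path between two query points in $O(N+n/\e^3+(n/\e^2)\log(n/\e)+(\log N)/\e)$ time.

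Much more is known when there are no 0-regions. Hershberger and Suri~\cite{HS99} obtain $O(N\log N)$ time by moving a wavefront through a quadtree-like subdivision. Wang~\cite{Wang23} improves this to $O(N+n\log n)$ given a triangulation, which Chan~\cite{Chan26} computes within the same bound. These algorithms advance the wavefront in steps whose size depends on the local scale. A 0-region interferes with this. It may first be hit in the middle of an edge, and at that instant its whole boundary becomes a source, possibly in places where the scale is far smaller.

\subsection{Our Contribution}
We treat 0-regions as closed sets and obstacles as open sets. Regions may touch, but their interiors are disjoint.

\begin{problem}\label{prob:main}
Given non-overlapping 0-regions and obstacles in a plane of weight $1$, and points $s$ and $t$ outside the obstacles, find a path of minimum weight from $s$ to $t$, or report that there is no path.
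\end{problem}

\begin{restatable}{theorem}{thmExact}\label{thm:exact}
Let the regions be $n$ polygons, possibly with holes, with $N$ vertices in total, of which $r$ are reflex. Let $k=n+r$. Problem~\ref{prob:main} can be solved exactly and deterministically in $O(N+k\log k)$ time and $O(N)$ space. The running time is thus $O(N+n\log n)$ for convex polygons and $O(N\log N)$ for arbitrary polygons.
\end{restatable}

Thus an exact path can be computed from scratch within the bound that~\cite{GHRW} gives for one approximate query. We know of no earlier subquadratic exact algorithm for the $0/1/\infty$ WRP. Section~\ref{sec:lower} gives a matching lower bound. We work in the real RAM model, as in~\cite{HS99}, and solve equations of bounded degree in constant time.

The algorithm rests on three ideas. First, a shortest path splits into pieces, each of which keeps to one of eight cones of directions. Within one cone, distances can be propagated by sweeping a vertical line. Second, we stop these sweeps at $O(k)$ short vertical \emph{gates}. A wavefront stops at every gate that it meets, so it is only cut and merged, and never copied. Hence the analysis is a plain count of creations and deletions, and wavefronts that are not optimal do no harm. Third, we run two systems of gates that lie far from each other. Wherever a 0-region is hit, one of the two systems reports the hit in time.

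We borrow several ingredients. The subdivision in Fact~\ref{fact:HS} is from Hershberger and Suri~\cite{HS99}. So are the ideas of erasing its edges inside narrow channels, of scheduling an edge by its distance plus its length, and of merging ordered one-sided wavefronts. Building that subdivision on extreme points only, and handling convex chains as units, follows Wang~\cite{Wang23}. Sweeping for monotone shortest paths goes back to Lee and Preparata~\cite{LP84}.

The regions in~\cite{GHRW} may also be curved. For these we do not obtain an exact algorithm, but Section~\ref{sec:curved} lowers the dependence on $1/\e$ from cubic to linear and separates it from the logarithm.

\begin{restatable}{theorem}{thmCurved}\label{thm:curved}
Let the regions be $n$ convex sets bounded by $N$ algebraic arcs of bounded degree in total. For any $0<\e<1$, a $(1+\e)$-approximate solution of Problem~\ref{prob:main} can be computed deterministically in $O(N+n\log n+n/\e)$ time.
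\end{restatable}

Unlike~\cite{GHRW}, we do not construct a spanner. We leave open whether $O(N+n\log n)$ time is possible for non-convex 0-regions.

\section{A sparse subdivision of the free space}\label{sec:sub}
Let $\free$ be the plane minus the interiors of all regions, and let $m=\lceil N/k\rceil$. We divide $\free$ into $O(k)$ cells of complexity $O(m)$. Later we spend $O(m+\log k)$ amortised time per cell.

\subsection{Terminals, chains and legs}
A \emph{sector} is an open interval of directions between two consecutive multiples of $\pi/8$. Orient the region boundaries, and rotate the plane so that the direction of every edge lies in a sector. The \emph{terminals} are $s$, $t$, the reflex vertices, the vertices whose two edges lie in different sectors, and every $m$-th vertex along each boundary. A boundary cycle with $r'$ reflex vertices turns by at most $(2+r')\pi$ at its other vertices, so there are $O(k)$ terminals.

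Cut every boundary at all terminals that lie on it. We call the pieces \emph{chains}. A point lies in the middle of at most two such pieces, so there are $O(k)$ chains. Each chain is convex, bulges into $\free$, and has at most $m$ edges, all in one sector. Where two chains touch, we regard them as separated by a free gap of width zero. Segments below may therefore be single points, and polygons may be weakly simple.

A plane sweep over the chains with $O(k)$ events takes $O(N+k\log k)$ time, because each chain can keep a pointer to its current edge that only moves forward. One such sweep finds the terminals that lie on the boundary of another region.

A \emph{site} is a terminal or a 0-region. A terminal is \emph{linked} to each 0-region containing it, and two 0-regions are linked if they meet at a point that is not a terminal. In the latter case two of their chains are neighbours during the sweep. We test the $O(k)$ neighbouring pairs in $O(m)$ time each, and so obtain all $O(k)$ links.

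We use eight coordinate \emph{frames}, rotated by the multiples of $\pi/4$. In each frame, every chain is strictly monotone in both coordinates. A path is \emph{rising} in a frame if all its directions lie in $[\pi/8,3\pi/8]$. Its slopes then lie in $[1/3,3]$.

If $t$ is reachable, there is a polygonal shortest path $P^*$~\cite{GMMN}. It visits a sequence of sites and moves for free within each. It passes from one site to the next either by a link or by a \emph{leg}, that is, a subpath of positive length whose interior meets no site.

\begin{lemma}\label{lem:legs}
Every leg of $P^*$ is rising in some frame. If it does not start at a terminal, then it leaves a 0-region along an outer normal. In that frame it starts on a descending chain that has its region below it.
\end{lemma}
\begin{proof}
Suppose the leg bends at $u$. The angle smaller than $\pi$ at $u$ contains a corner of an obstacle, as otherwise we could take a shortcut. So the two directions of the leg lie between those of the two obstacle edges at $u$, suitably oriented. As $u$ is not a terminal, they lie in one sector. Hence the leg is straight or keeps to one sector, and in both cases it is rising in some frame.

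Suppose the leg starts at a non-terminal point $p$ of a 0-region, and not along a normal. Then it forms an acute angle with an edge of the region at $p$. No obstacle has a corner at $p$ inside this angle, since $p$ would be a terminal. Dropping a perpendicular from the leg to that edge shortens $P^*$, a contradiction. Finally, a chain with a rising outer normal descends and has its region below it.
\end{proof}

\subsection{Construction of the subdivision}
Fix a frame. We use the following part of the Conforming Subdivision Theorem, with its uniform edge and minimum clearance properties. It concerns points only.

\begin{fact}[Hershberger and Suri~\cite{HS99}]\label{fact:HS}
There is a constant $0<c\le 1/4$ with the following property. Given a set $V$ of $k$ points, one can subdivide a square containing $V$ into $O(k)$ faces with axis-parallel edges, in $O(k\log k)$ time and $O(k)$ space, so that:
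\begin{enumerate}
\item Each face is a square, or a square with a square hole, and has $O(1)$ edges. It contains at most one point of $V$, and none on its boundary.
\item If the outer square of a face has side $L$, then every edge on that square has length at least $cL$, and the hole is at distance at least $cL$ from its boundary.
\end{enumerate}
\end{fact}

\begin{algorithm}[tbh]
\caption{Construct the cells and gates of one frame}\label{alg:construct}
\begin{enumerate}
\item Apply Fact~\ref{fact:HS} to the terminals.
\item For each face, with outer side $L$, let $\lambda=L/\lceil 400/c\rceil$. Divide its outer square into slabs of width $\lambda$ by vertical lines, coloured red and blue alternately. The \emph{bars} are the parts of these lines that lie in the face at $L_\infty$-distance at least $\lambda$ from its boundary. Their \emph{scale} is $\lambda$.
\item Cut each face into $O(1)$ rectangles. Use the coloured lines, horizontal lines at spacing $\lambda/4$ and through the ends of the bars, the lines supporting the hole, and the two axis-parallel lines through its terminal, if any. Call the result $\rect$.
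\item The chains cut the edges of $\rect$ into pieces, and those in $\free$ are the \emph{fragments}. They cut the rectangles into pieces, and those in $\free$ are the \emph{tiles}. A \emph{strip} is a tile between two pieces of chains that join the interiors of the same two edges of $\rect$.
\item Keep a fragment if it can be reached from a tile that is not a strip by passing through at most $K$ strips, where $K$ is the constant of Lemma~\ref{lem:bars}. Erase the other fragments. The resulting faces in $\free$ are the \emph{cells}. The kept fragments on bars are the \emph{gates}.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:construct} defines the subdivision. There may be quadratically many tiles, and we will not compute them all. A gate inherits the colour and the scale $\lambda$ of its bar, and has length at most $\lambda/4$. The subdivision $\rect$ has $O(k)$ rectangles with $O(1)$ edges each.

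We may assume that the terminals are the only vertices of $\rect$ on chains. As the chains are strictly monotone, it suffices to shift the faces and their bars slightly to the right and then by much less upwards. Admissible amounts are found by two sweeps. A rising path through a non-terminal vertex of $\rect$ is regarded as passing just below that vertex.

\begin{lemma}\label{lem:bars}
There is a constant $K$ such that every rising path satisfies the following.
\begin{enumerate}
\item Among any $K$ consecutive edges of $\rect$ that it crosses, one is on a red bar and one is on a blue bar.
\item After crossing a bar of scale $\lambda$, it travels at least $\lambda$ before it next crosses a bar.
\end{enumerate}
\end{lemma}
\begin{proof}
The next bar is on another coloured line of the same face, or outside that face. This proves the second claim.

Consider a passage of the path through a face with outer side $L$, from boundary to boundary. Call it \emph{long} if its ends are at $L_\infty$-distance at least $cL/2$. We show that one of any two consecutive passages is long. A rising path never returns to a square that it has left. So a passage with one end on a hole has its other end on the outer square, and is long. A passage between opposite sides is long as well. If the first passage is not long, we may therefore assume by symmetry that it runs from the left side to the top side. It ends in the left half of the leftmost edge $e$ of the top side. Let the next face have outer side $L'$. Either $e$ is on its hole, or $e$ is on its bottom side. In the latter case the right side is at distance at least $\len{e}/2\ge cL'/2$ from the point of entry. In both cases the second passage is long.

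A long passage has horizontal extent at least $cL/6>66\lambda$. It is within distance $\lambda$ of a given vertical line over an $x$-interval of length at most $2\lambda$, and of a given horizontal line over one of length at most $6\lambda$. Remove these intervals for the at most eight lines that support the sides of the face. More than $34\lambda$ remains, in at most nine intervals. One of them is longer than $3\lambda$, and there the path crosses bars of both colours. A passage crosses $O(1)$ edges of $\rect$, so the first claim follows.
\end{proof}

\subsubsection{Analysis}
\begin{lemma}\label{lem:cells}
There are $O(k)$ cells. Each is a weakly simple polygon bounded by $O(1)$ fragments and at most four pieces of chains. They can be computed in $O(N+k\log k)$ time and $O(N)$ space. For either colour, a rising part of a leg that crosses no gate of this colour visits at most $K'=3K+2$ cells.
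\end{lemma}
\begin{proof}
Terminals are vertices of $\rect$, so a chain meets the interior of a rectangle $Q$ in at most one \emph{chord}, with both ends on $\partial Q$. By strict monotonicity, each of the two arcs of $\partial Q$ between these ends has a corner of $Q$ in its interior. So a tile has at most four chords and $O(1)$ fragments. The strips in a maximal run of adjacent strips all lie between the same two chains. Erasing fragments inside the run thus gives cells with two fragments and two pieces of chains.

Let $e$ be an edge of $Q$, and list the chords that start in the interior of $e$ in their order along $e$. Their other ends move monotonically around $\partial Q$. Suppose a fragment of $e$ bounds a tile of $Q$ that is not a strip. Then it is the first or last fragment of $e$, or its two chords end on different edges, or one of them ends at a terminal. This gives $O(1)$ fragments per edge and per end of a chain, and $O(k)$ in total. Each accounts for at most $K$ further kept fragments. So there are $O(k)$ cells.

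To compute them, first sweep over the chains and the vertices of $\rect$. The relation ``lies above'' is acyclic on non-crossing $x$-monotone curves and points. We extend it to a linear order by topologically sorting the $O(k)$ pairs that become neighbours in the sweep. The ranks tell in $O(1)$ time on which side of a chain a vertex lies, and hence where a chord leaves its rectangle. Now sweep with a vertical and then with a horizontal line. When the line reaches $e$, the chains crossing $e$ are consecutive in the search tree. Then $O(1)$ binary searches find the fragments described above, in $O(\log k)$ time plus constant time per fragment. From each we walk through at most $K$ strips. Finally, we compute the ends of each kept fragment in $O(m)$ time, sort them along the chains, and trace the cells.

A maximal run of strips yields at most $2K+1$ cells, and a rising path crosses no fragment twice. So one of the first $2K+2$ cells on the path is a tile that is not a strip. The next $K$ fragments on the path are all kept, and by Lemma~\ref{lem:bars} they include gates of both colours.
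\end{proof}

\section{Sweeping a wavefront}\label{sec:front}
This section describes how to move a distance function from one vertical segment to another. No general position is assumed.

\subsection{Waves and fronts}
A \emph{point wave} is a function $g(q)=w+\len{aq}$, considered to the right of its \emph{apex} $a$. A \emph{line wave} is an affine function whose gradient is a unit vector with positive $x$-component. The \emph{rays} of a wave are the straight lines along which it grows at unit rate.

A \emph{front} on a vertical segment $I$ is a continuous function $\varphi$ on $I$, given as a sequence of \emph{items}. An item is an interval of $I$ together with a wave that equals $\varphi$ there, and whose apex, if any, is strictly to the left of $I$. Where a wave $g$ is followed from bottom to top by a wave $h$, we require $\partial_y g\ge\partial_y h$. Fronts are $1$-Lipschitz. A front on a single point is just a value.

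\begin{lemma}\label{lem:separator}
Let $g$ and $h$ be waves, and let $p$ be strictly to the right of their apexes, with $g(p)=h(p)$ and $\partial_y g(p)\ge\partial_y h(p)$. Then $g=h$ along a curve $\sigma$ of bounded degree that starts at $p$ and is the graph of a function on $[x(p),\infty)$. Either $\sigma$ is a common ray of $g$ and $h$, or at each of its points the slope of $\sigma$ is smaller than that of the ray of $g$ and larger than that of the ray of $h$.
\end{lemma}
\begin{proof}
If the two derivatives are equal, so are the gradients, and we take the common ray. Otherwise, by the implicit function theorem, the set $g=h$ continues from $p$ as a graph $\sigma$ for as long as the gradients differ. Its tangent $\nabla g+\nabla h$ lies strictly between the two rays. So rays of $g$ cross $\sigma$ only upwards, and rays of $h$ only downwards. In particular, $\sigma$ stays between the two rays through $p$. It can therefore end only at a point $q$ where the gradients agree. The ray of $g$ through an earlier point of $\sigma$ passes below $p$, and the ray of $h$ passes above $p$. In the limit, the common ray through $q$ contains $p$. Then the gradients agree at $p$, a contradiction.
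\end{proof}

We call $\sigma$ a \emph{separator}. It is a \emph{seam} in the first case and a \emph{shock} in the second.

\subsection{Crossing a trapezoid}
Let $\Delta$ be a trapezoid with vertical sides and positive width, and let $\varphi$ be a front on a part $I$ of its left side. For $q\in\Delta$ we want the function
\[
\Phi(q)=\min_{p\in I}\bigl(\varphi(p)+\len{pq}\bigr).
\]
If $I$ is a point, this is one point wave. Otherwise we sweep $\Delta$ from left to right, as follows. At each end $a$ of $I$, add a new outermost item with the wave $\varphi(a)+\len{aq}$. It is separated from its neighbour by a seam, namely the neighbour's ray through $a$. All other breakpoints follow their separators. The outermost items extend to the floor and the ceiling of $\Delta$.

Whenever intervals shrink to points, their items are deleted. (A new item that starts with length zero is kept if its seam enters the interior of $\Delta$.) Two items that become neighbours satisfy the hypothesis of Lemma~\ref{lem:separator} by transitivity, and we start a new separator between them.

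\begin{lemma}\label{lem:step}
On the region swept by an item, $\Phi$ equals the wave of that item. Hence the sweep ends with a front that represents $\Phi$ on the right side of $\Delta$.
\end{lemma}
\begin{proof}
Let $\hat\Phi$ be the function assembled from the waves. It is continuous and piecewise $1$-Lipschitz on the convex set $\Delta$, and it equals $\varphi$ on $I$. So $\hat\Phi\le\Phi$.

For the converse, we show that no ray of an item enters its region from above or below. At separators this is Lemma~\ref{lem:separator}. Consider the floor; the ceiling is symmetric. The apex of the new lowest item is on or above the line of the floor, so its rays do not enter there. Any other item becomes lowest when its lower separator runs into the floor. At that point the slope of its ray is at most that of the separator, and so at most that of the floor. Thus its apex is on or above the line of the floor, or it is a line wave whose slope is at most that of the floor. Again no ray enters.

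Now follow the ray backwards from a point $q$ of the region. It stays in the region until it reaches a point $p\in I$. Hence $\hat\Phi(q)=\varphi(p)+\len{pq}\ge\Phi(q)$.
\end{proof}

\subsection{Operations on fronts}
An \emph{hourglass} is a region of positive width between two vertical lines, whose floor and ceiling are each a piece of a chain or a horizontal segment. It is a sequence of $O(m)$ trapezoids. A path is \emph{monotone} if its $x$-coordinate never decreases. We write $\delta_H(p,q)$ for the length of a shortest monotone path from $p$ to $q$ in a polygon $H$.

Apart from evaluating a front at a point, we need four operations. Each of them consumes its input.
\begin{description}
\item[Split.] Cut a front in two at a given point.
\item[Merge.] Given fronts $\varphi$ and $\psi$ on the same segment, with $\varphi-\psi$ non-decreasing from bottom to top, return $\min(\varphi,\psi)$.
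\item[Push.] Given a front $\varphi$ on a part $I$ of the left side of an hourglass $H$, let $\Phi(q)=\min_{p\in I}(\varphi(p)+\delta_H(p,q))$. Return the front of $\Phi$ on the right side, and the minima of $\Phi$ on the floor and on the ceiling.
\item[Emit.] This is a Push in which paths may also start anywhere on the floor, with a given value $T$. It is used only in the following situation. The floor belongs to a descending chain $z$, and $\varphi$ has the value $T$ at the left end of the floor. Every value of $\varphi$ is $T$ plus the length of a path from $z$. The front $\varphi$ has $O(m)$ items and no shocks.
\end{description}

\begin{lemma}\label{lem:emit}
Emit takes $O(m)$ time, adds $O(m)$ items, and creates no shocks.
\end{lemma}
\begin{proof}
An item between two seams never vanishes, since distinct rays of a wave do not meet. So without shocks a front changes only at its two ends, and we keep it in a deque.

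Consider one trapezoid, with floor $uu'$, and first sweep it as in Lemma~\ref{lem:step} to obtain $\Phi$. Let $\ell$ be the line wave that is $T$ plus the signed distance from the line $uu'$. By convexity $\ell\le T$ on $z$, so $\Phi\ge\ell$. Let the upward normal of $uu'$ at $u$ meet the line of the right side at $v$. Above $v$, the nearest point of $uu'$ is $u$, and $\Phi$ is already correct. Below $v$, the value $\ell$ is attained by a perpendicular from $uu'$, so we replace this part of the front by $\ell$. If $v$ is interior to the right side, then $\Phi(v)=T+\len{uv}=\ell(v)$, so $\Phi-\ell$ has a minimum at $v$. The derivative of a front can only jump downwards, so $\Phi$ and $\ell$ have the same derivative at $v$. The new separator is thus a seam.

For the minimum on the ceiling we also consider $T$ plus the length of a shortest monotone segment from $uu'$ to the ceiling of the trapezoid. Each trapezoid takes constant time, plus constant time per deleted item.
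\end{proof}

A Push may create $\Theta(m)$ items, and we cannot afford a tree operation for each of them. We therefore handle them in groups.

\begin{lemma}\label{lem:ops}
A sequence of $M$ operations and evaluations, starting from fronts on single points, takes $O(M(m+\log M))$ time and $O(Mm)$ space.
\end{lemma}
\begin{proof}
We partition each front into \emph{blocks}. A block is a run of items separated only by seams, so it changes only at its two ends. Between operations a block has at most $m$ items. Every operation will create $O(1)$ blocks. It therefore suffices to spend $O(m+\log M)$ time per operation and per deleted block.

\emph{Forecasts.} For a block $B$, run the sweep from the current abscissa on $B$ and its two neighbouring blocks alone, with the outermost items unbounded. During a Push, the run includes the floor if one of these blocks is the lowest, and the ceiling if one is the highest. It then also includes the items added there, and stops at the right side of the hourglass. The \emph{forecast} of $B$ lists the resulting changes to $B$ and to the separators at its ends, and the abscissa at which $B$ vanishes, if it does. The run involves $O(m)$ items, and at any moment the next event can occur at only $O(1)$ places. So it takes $O(m)$ time.

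The separator between $B$ and a neighbour depends only on the two items next to it. An event at the far end of the neighbour can delete one of these items only by deleting the neighbour's last item. So the forecast agrees with the true sweep until a neighbour of $B$ vanishes, or becomes lowest or highest, or is altered by an operation. Accordingly, we recompute the forecasts of the two nearest blocks on each side whenever blocks vanish or a front is cut or joined. We also recompute those of the two lowest and the two highest blocks at the start and at the end of a Push, and those of new blocks and their neighbours. All other forecasts remain valid from one operation to the next.

The blocks of a front are the leaves of a balanced tree that supports splitting and joining. Each node stores the smallest vanishing abscissa below it. The current state of a block is read from its forecast by a pointer. Blocks move only to the right, so all advances of this pointer are paid for by the computation of the forecast. Thus the current interval of a block is known in constant amortised time.

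\emph{Evaluation and Split.} Find the block in $O(\log M)$ time and scan it in $O(m)$ time. For a Split, cut the block and the tree.

\emph{Push.} Delete the blocks in order of their vanishing abscissae, treating ties together, until the right side is reached. Only the lowest and the highest block gain items, $O(m)$ in total. At the end we cut each of these into $O(1)$ blocks of at most $m$ items. The forecasts of the successive lowest blocks describe $\Phi$ along the floor, so its minimum there is found by scanning them. The ceiling is symmetric.

\emph{Emit.} Apply Lemma~\ref{lem:emit} and cut the result into $O(1)$ blocks.

\emph{Merge.} If $\varphi\le\psi$ at the top or $\varphi\ge\psi$ at the bottom, return the smaller front. Otherwise, discard the top block of $\varphi$ for as long as $\varphi\ge\psi$ at its lower end. The top block now spans an interval $[b,b']$ with $\varphi(b)<\psi(b)$ and $\varphi(b')\ge\psi(b')$. Discard the part of $\psi$ below $b$. Then discard the bottom block of $\psi$ for as long as its upper end is below $b'$ and has $\varphi<\psi$. Each test costs $O(1)$ evaluations. Scanning the top block of $\varphi$ and the bottom block of $\psi$ now finds a point where $\varphi=\psi$. We join $\varphi$ below this point to $\psi$ above it. The result is a front: at this point the left derivative of $\varphi$ is at least its right derivative, which is at least the right derivative of $\psi$.
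\end{proof}

\section{Shortest path amidst polygonal 0-regions and obstacles}\label{sec:main}
A \emph{system} is a frame together with a colour, so there are $16$ systems. Within a system, only the gates of its colour count as gates. The systems share the sites and are otherwise independent.

\subsection{Propagating from a source}
Fix a system. It has $O(k)$ \emph{sources}, each lying on the boundary of a specified cell:
\begin{enumerate}
\item a gate, with the cell to its right;
\item a terminal, with an incident cell in the rectangle to its upper right;
\item a descending piece of a chain of a 0-region, with the cell that it bounds from below.
\end{enumerate}
A gate will carry a front. A source of the other two kinds will carry one value $T$, that of its site.

An \emph{exit} of a cell is a fragment through which one leaves the cell by moving right or up. The \emph{unfolding} $U$ of a source is built as follows. Start with a copy of its cell. To each exit that is not a gate, glue a fresh copy of the cell behind it, and continue in this way to a depth of $K'$ cells. The copies are glued along a tree, so $U$ is a topological disc, although it may overlap itself in the plane. The exits of the copies that are gates are its \emph{outlets}.

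The unfolding has complexity $O(m)$, and its fragments and pieces of chains have $O(1)$ endpoints. Vertical cuts through these endpoints divide it, in $O(m)$ time, into $O(1)$ hourglasses. These form a tree, in which neighbours share a vertical segment that we call a \emph{door}.

To \emph{propagate} from the source, start with the front on the gate, or with the value $T$ at the terminal or at the left end of the piece of chain. In each case this lies on the left side of one hourglass. Push the front through that hourglass, or Emit if its floor belongs to the source. Split the result among the doors and outlets on the right side, and discard the rest. Continue recursively at each door. The front on an outlet is \emph{delivered} to its gate. Along the way we \emph{offer} values to sites. A 0-region on a floor or ceiling is offered the minimum found there, and a terminal on a right side is offered the value of the front at that point.

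Propagation uses $O(1)$ operations, and Lemma~\ref{lem:emit} shows inductively that Emit is used only as permitted. A path in $U$ that leaves an hourglass through a door and later returns can be shortcut along that door. Hence, by induction along the tree, the front on each door or outlet that is reached is
\begin{equation}\label{eq:front}
q\;\mapsto\;\min_{p\in\text{source}}\bigl(\text{value at }p+\delta_U(p,q)\bigr).
\end{equation}

\begin{lemma}\label{lem:order}
If each source is propagated at most once, a gate $e$ receives $O(1)$ fronts. They can be ordered in constant time so that $\varphi-\psi$ is non-decreasing on $e$ whenever $\varphi$ precedes $\psi$.
\end{lemma}
\begin{proof}
Each front is determined by a source and a sequence of at most $K'$ cells that ends at $e$, in which consecutive cells share a fragment that is not a gate. Unfold backwards from $e$, gluing copies of cells across such fragments to depth $K'$. This gives a disc $U'$ of $O(1)$ cells. Each front corresponds to its own copy of a source in $U'$. Nothing is glued across gates or chains, so these copies and $e$ are points or arcs of $\partial U'$ with disjoint interiors. Order the sources along $\partial U'\setminus e$, starting from the lower end of $e$.

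A monotone path that leaves its sequence of cells through a fragment returns through the same fragment, and can be shortcut along it. So we may replace $U$ by $U'$ in~\eqref{eq:front}. Let $\varphi$ precede $\psi$, and let $q$ be below $q'$ on $e$. The paths realising $\varphi(q')$ and $\psi(q)$ have interleaved ends on $\partial U'$, so they meet. Exchanging their tails gives two monotone paths. Therefore $\varphi(q)+\psi(q')\le\varphi(q')+\psi(q)$.
\end{proof}

A minimum of non-decreasing functions is non-decreasing. So we can compute the minimum of all fronts at a gate by merging them one at a time in this order.

\subsection{Finding a shortest path}
Algorithm~\ref{alg:search} schedules the propagations in the manner of Dijkstra's algorithm.

\begin{algorithm}[tbh]
\caption{Compute the weight of a shortest $s$-$t$ path}\label{alg:search}
\begin{enumerate}
\item Compute the sites and links, and run Algorithm~\ref{alg:construct} in all eight frames.
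\item Put the sites and the gates of all systems into one priority queue. The key of $s$ is $0$, and all other keys are $\infty$.
\item While some key in the queue is finite, extract an object of smallest key.
\begin{enumerate}
\item If it is a site with key $T$, offer $T$ to the sites linked to it. Then propagate from each of its sources in each system, with value $T$.
\item If it is a gate, merge the fronts delivered to it, and propagate the result.
\end{enumerate}
A site in the queue that is offered $w$ lowers its key to $w$, if this is smaller. A gate in the queue, with scale $\lambda$ and lower end $a$, stores each front $\varphi$ delivered to it and lowers its key to $\varphi(a)+\lambda/2$, if this is smaller. Offers and deliveries to extracted objects are discarded.
\item Return the key of $t$.
\end{enumerate}
\end{algorithm}

\subsection{The optimality of the path}
Let $\dist(p)$ be the weighted distance from $s$ to $p$. Every finite key of a site, and every value of a front, is the weight of an actual path from $s$. So these values are never too small. It remains to show that the right values are not discarded for arriving too late.

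\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:search} returns $\dist(t)$.
\end{lemma}
\begin{proof}
We may assume that $t$ is reachable. Assign a system to each leg of $P^*$. Its frame is one in which the leg is rising. Its colour is the one \emph{opposite} to that of the last bar crossed by the interior of the leg, and is arbitrary if there is no such bar.

List, in order along $P^*$, the sites that it visits and the crossings of each leg with the gates of its own system. Call these the \emph{checkpoints} $0,1,\dots$. Let $o_i$ be the site or gate of checkpoint $i$, and let $D_i$ be the weight of $P^*$ up to there. For a gate, let $p_i$ be the crossing point, so that $D_i=\dist(p_i)$. Checkpoint $i$ is \emph{informed} once $o_i$ is a site with key at most $D_i$, or a gate that has stored a front with value at most $D_i$ at $p_i$. We use three facts.

(a) \emph{If $i$ is not informed, then $\key(o_i)>D_i$.} For a site this is the definition. A gate of scale $\lambda$ lies in $\free$ and has length at most $\lambda/4$. So its key is always at least $\dist(p_i)-\lambda/4+\lambda/2$.

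(b) \emph{If $i$ is informed and not last, then $\key(o_i)\le D_{i+1}$.} For a site this is clear. For a gate of scale $\lambda$, the Lipschitz property gives $\key(o_i)\le D_i+3\lambda/4$. The next checkpoint is another gate or the end of the leg. In the latter case the leg still crosses a bar of the other colour, by our choice of system. In both cases Lemma~\ref{lem:bars} gives $D_{i+1}\ge D_i+\lambda$.

(c) \emph{If $o_i$ is extracted while $i$ is informed and $o_{i+1}$ remains in the queue, then $i+1$ becomes informed.} This is clear for a link. Otherwise the part of $P^*$ between the two checkpoints is rising, and by Lemma~\ref{lem:legs} it starts on a source of $o_i$. It leaves each cell through an exit, and by Lemma~\ref{lem:cells} it visits at most $K'$ cells. So it lifts to the unfolding of this source, where it crosses doors only from left to right. It ends on an outlet, at a terminal, or on a floor or ceiling that belongs to $o_{i+1}$. The propagation therefore reaches its end, with value at most $D_{i+1}$.

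Suppose that some $o_j$ is extracted while $j$ is not informed, and consider the first moment at which this happens. Let $i\le j$ be the smallest index such that $o_i$ was not extracted before that moment. Then $i$ is informed. Indeed, either $i=0$, or $o_{i-1}$ was extracted earlier while $i-1$ was informed, and (c) applies. Hence $i<j$, and (a) and (b) give
\[
\key(o_i)\le D_{i+1}\le D_j<\key(o_j).
\]
This contradicts the choice of $o_j$ as an object of smallest key. By (c) and induction, every $o_i$ is eventually extracted, and it is informed by then. The last one is $t$.
\end{proof}

\subsubsection{Analysis}
Step~1 takes $O(N+k\log k)$ time by Lemma~\ref{lem:cells}. Each of the $O(k)$ sources is propagated at most once. So there are $O(k)$ operations on the queue and $O(k)$ operations on fronts. By Lemma~\ref{lem:ops} they take $O(k(m+\log k))=O(N+k\log k)$ time and $O(km)=O(N)$ space.

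To recover the path, each of the $O(N)$ waves remembers the wave or site from which it took its value. Each site remembers the origin and the location of its best offer. By the proof of Lemma~\ref{lem:step}, the ray from a point of an item back to its apex, or to the edge that emitted it, lies in $\free$. Following these records from $t$ gives a path of weight $\dist(t)$ that uses each wave and each site at most once. Within a 0-region we walk along its boundary, and reach its holes by vertical segments found in the sweep over the chains. This takes $O(N)$ time.

\thmExact*

\subsection{A lower bound}\label{sec:lower}
A shortest path around a convex obstacle can have $\Omega(N)$ edges. The remaining term of the running time is necessary even for computing the weight, and even without obstacles.

\begin{proposition}
In the algebraic computation tree model, computing the weighted distance amidst $n$ disjoint rectangular 0-regions takes $\Omega(n\log n)$ time.
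\end{proposition}
\begin{proof}
Let $\eta=1/(4(n+1)(2n+1))$, $s=(0,0)$ and $t=(n,0)$. For $x\in\mathbb{R}^n$, take the rectangles $[x_i,x_i+1]\times[2i\eta,(2i+1)\eta]$, for $i=1,\dots,n$. If $x$ is a permutation of $(0,\dots,n-1)$, then $n+1$ vertical steps give a path of weight at most $1/4$. If two coordinates of $x$ are equal, the projections of the rectangles cover at most $n-1$ of $[0,n]$, and every path has weight at least $1$. So the set of $x$ with distance at most $1/4$ has at least $n!$ connected components. By Ben-Or's theorem~\cite{BenOr}, deciding membership in this set takes $\Omega(\log n!-n)$ steps.
\end{proof}

\section{Shortest path amidst curved convex regions}\label{sec:curved}
We now replace curved convex regions by convex polygons with $O(n/\e)$ vertices in total, and apply Theorem~\ref{thm:exact}. Fix $\theta=\Theta(\e)$ such that $\theta\le\e/8$ and $\pi/8$ is a multiple of $\theta$. The trapezoidal maps in this section have $O(n)$ vertical walls, and their floors and ceilings are convex arcs of total complexity $O(N+n)$. Each map is computed by a sweep as in Section~\ref{sec:sub}.

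\subsection{Enlarging the obstacles}
The first step follows the outer approximation of Agarwal, Sharathkumar and Yu~\cite{ASY09}.

\begin{lemma}\label{lem:outer}
In $O(N+n\log n+n/\theta)$ time, the obstacles can be enlarged to convex polygons with $O(n/\theta)$ vertices in total. The regions remain non-overlapping, and the distance from $s$ to $t$ grows by a factor of at most $1/\cos(\theta/2)$.
\end{lemma}
\begin{proof}
Build the trapezoidal map with walls through the leftmost and rightmost points of the regions. In each face the vertical gap between floor and ceiling is a convex function. At its minimum we can thus choose supporting lines of the two regions such that the lower line stays weakly below the upper one over the whole face. A linear scan finds them.

Replace each obstacle by the intersection of the following supporting half-planes: those of its chosen lines, those whose normals are multiples of $\theta$, and two that keep $s$ and $t$ out of its interior. The $x$-range of each region is unchanged, and regions that are consecutive on a vertical line remain separated. So no overlap arises.

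The area added to an obstacle consists of pockets. Each lies between the old boundary and two consecutive supporting lines, whose directions differ by at most $\theta$. We reroute every maximal subpath inside a pocket along these two lines. This costs a factor of at most $1/\cos(\theta/2)$.
\end{proof}

\subsection{Shrinking the 0-regions}
As in~\cite{GHRW}, we sample the 0-regions at extreme points and use trapezoidal maps to deal with regions that are close together. A constant number of maps, each with $O(n)$ faces, suffices for us.

\begin{lemma}\label{lem:inner}
If the obstacles are convex polygons, then in $O(N+n\log n+n/\theta)$ time the 0-regions can be shrunk to convex polygons with $O(n/\theta)$ vertices in total. The distance from $s$ to $t$ grows by a factor of at most $1+6\theta$.
\end{lemma}
\begin{proof}
Rotate the plane so that each region has a unique extreme point in each direction that is a multiple of $\pi/8$. These points, $s$ and $t$ are the terminals. Chains and legs are defined as before, and the proof of Lemma~\ref{lem:legs} applies with tangents in place of edges. In each of the eight frames, build the trapezoidal map with walls through the terminals. Replace each 0-region $Z$ by the convex hull $Z'$ of the following \emph{samples}:
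\begin{itemize}
\item its extreme points in the directions that are multiples of $\theta$;
\item the terminals and the corners of faces that lie in $Z$;
\item for each face between $Z$ and another 0-region, the point on $Z$ of one closest pair between floor and ceiling (the other point is a sample of the other region).
\end{itemize}
We add one more point of $Z$ if $Z'$ would otherwise have no interior. All samples are found by linear scans. Sites that were linked still intersect.

Let $pq$ be the first segment of a leg of a shortest path, where $p$ is a non-terminal point of a 0-region $Z$, and let $\ell=\len{pq}$. Last segments are treated symmetrically. The segment is normal to $Z$. Choose the frame in which its sector is adjacent to the upward direction. Then $p$ is on the floor of a face $\Delta$, and the slopes of this floor are less than $1/2$ in absolute value. There are three cases.
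\begin{enumerate}
\item The segment reaches a wall of $\Delta$. This wall is within horizontal distance $\ell$ of $p$.
\item It ends on the ceiling of $\Delta$, which belongs to an obstacle. The leg bends there, so the ceiling lies in the sector of $pq$, up to orientation. Its slopes have one sign and exceed $2$ in absolute value. The vertical gap at $q$ is at most $3\ell/2$, and in one direction it shrinks at a rate of more than $3/2$. So $\Delta$ has a wall within horizontal distance $2\ell$ of $p$.
\item It ends on the ceiling of $\Delta$, which belongs to a 0-region. Then it is normal to both regions and realises their distance. The sampled closest pair has the same length, so its segment enters neither region and lies in $\Delta$. We use that segment as the leg instead.
\end{enumerate}
In the first two cases a sample lies within arc length $3\ell$ of $p$. The boundary turns by at most $\theta$ between consecutive samples, so $p$ is within distance $3\theta\ell$ of $Z'$. We extend the leg through $Z$ to $Z'$ at this cost. Each segment is charged at most once at each end, which gives the factor $1+6\theta$.
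\end{proof}

After both steps we have $n$ convex polygons with $O(n/\e)$ vertices, and Theorem~\ref{thm:exact} finds a shortest path among them in $O(n/\e+n\log n)$ time. The obstacles have only grown and the 0-regions have only shrunk. So this path is feasible in the original instance, and its weight there is no larger. Since $(1+6\theta)/\cos(\theta/2)\le1+7\theta\le1+\e$, we obtain the following.

\thmCurved*

\end{document}
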